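\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma]{natbib}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\vto}{\stackrel{v}{\to}}
\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\aout}{\alpha_{\mathrm{out}}}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bzero}{\boldsymbol 0}

\begin{document}

\title[Beta-Gamma Independence and Preferential Attachment]{Beta-Gamma
Independence and Multivariate Regular Variation with Application to
Preferential Attachment Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In-degree and out-degree in the directed preferential attachment model
are known to be jointly regularly varying. We give a short elementary
proof. The joint tail and its limit are each expressed through the
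expected minimum of two random variables, and beta-gamma independence
bounds their ratio. The bound also gives a relative error estimate that
is uniform in the sizes of the two degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We do two things in this paper. We compare the joint tail of a mixed
negative binomial vector directly with its tail measure. We then use the
comparison to reprove, in full, Theorem 3 of \citet{RS}: in the network
model of \citet{KR} and \citet{BBCR}, the limiting law of in- and
out-degree is non-standard regularly varying, and its tail measure has an
explicit density.

Earlier arguments start, as ours does, from an integral formula for the
joint generating function. \citet{RS} differentiate it to obtain an
infinite measure, apply a multivariate Tauberian theorem developed for
the purpose, and return to the original law by truncation, using known
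marginal and conditional tails. \citet{SRTDWW} recognize a Pareto mixture
of negative binomial laws. They prove vague convergence on a larger
space, apply a mapping theorem, and remove a truncation by means of
uniform negative binomial moment bounds. For a common scaling function,
\citet[Theorem 3]{WR22} give a general Breiman type theorem of this kind.
\citet{WR18} find the asymptotics of the mass function by dominated
convergence; their passage from mass functions to measures requires
further monotonicity or uniformity conditions. \citet{Britton} describes
the degree law by two independent birth processes observed at a common
exponential time, and uses this to study probabilities that both degrees
are large.

The work in the Breiman type argument lies in taking a limit inside the
mixture. We integrate out the mixing variable exactly, before any limit
is taken. The joint tail then has the form $E[A\wedge B]$, and the tail
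measure of the same quadrant has the form $E[A\xi\wedge B\eta]$, with
$(\xi,\eta)$ \emph{independent} of $(A,B)$. Their ratio therefore lies
between $E[\xi\wedge\eta]$ and $E[\xi\vee\eta]$, and two gamma moments
show that these bounds tend to $1$. No Tauberian theorem, Breiman theorem,
truncation or prior knowledge of marginal tails is needed.

The ingredients are classical. The gamma mixture of Poisson laws goes
back to \citet{GY}. The construction we use is the mixed Poisson
representation of a linear birth process \citep{Kendall}, which also
appears in the local limit of preferential attachment graphs
\citep{BBCS}. Formula \eqref{eq:tail} below is a mixed form of the
familiar identity between negative binomial tails and beta distribution
functions, and \eqref{eq:V} is a spectral representation in the manner of
\citet{deHaan}. For other uses of beta-gamma algebra in preferential
attachment, see \citet{PRR}. What we add, and have not seen elsewhere, is
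the comparison \eqref{eq:sandwich} and the resulting proof.

Section \ref{sec:mrv} fixes definitions and lists the standard facts we
use. Section \ref{sec:compare} proves the comparison. Section
\ref{sec:PA} describes the network model, and states and proves the
theorem on in- and out-degree.

\section{Multivariate regular variation}\label{sec:mrv}

Let $M_+(\EE)$ be the set of Radon measures on
$\EE=[0,\infty]^2\setminus\{\bzero\}$, and let $\vto$ denote vague
convergence. We are concerned with non-standard regular variation under
power scaling \citep{Resnick}. For a nonnegative vector $(X,Y)$ and
$c_1,c_2>0$, this means that for some non-zero \emph{tail measure}
$V\in M_+(\EE)$,
$$
hP\bigl[(h^{-c_1}X,\,h^{-c_2}Y)\in\cdot\,\bigr]\vto V,\qquad h\to\infty.
$$

To prove $\mu_h\vto\mu$ in $M_+(\EE)$ it suffices to show
$\mu_h(Q)\to\mu(Q)$ for all \emph{quadrants}
$$
Q=Q(x,y)=[x,\infty]\times[y,\infty],\qquad
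(x,y)\in[0,\infty)^2\setminus\{\bzero\}.
$$
Indeed, a continuous function with compact support vanishes off some
$K=Q(\epsilon,0)\cup Q(0,\epsilon)$, and is a uniform limit of step
functions on finite rectangular grids that also vanish off $K$. These
step functions, and $1_K$, are linear combinations of indicators of
quadrants.

\subsection{Notation and standard facts.}
We write $\wedge$ and $\vee$ for minimum and maximum, and set
$1/0=\infty$. A gamma variable $S$ of shape $r>0$ has density
$t^{r-1}e^{-t}/\Gamma(r)$ on $(0,\infty)$ and Laplace transform
$Ee^{-\lambda S}=(1+\lambda)^{-r}$. For fixed $c>0$, Stirling's formula
gives
\begin{equation}\label{eq:moment}
ES^c=\Gamma(r+c)/\Gamma(r)=r^c\bigl(1+O(1/r)\bigr),\qquad r\to\infty.
\end{equation}
If $S$ and $S'$ are independent gamma variables of shapes $r$ and $r'$,
then $S+S'$ is gamma of shape $r+r'$ and is independent of $S/(S+S')$.
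This is \emph{beta-gamma independence}; it holds because the joint
density factors in these coordinates.

\section{A tail comparison for mixed negative binomial vectors}
\label{sec:compare}

\subsection{Assumptions.}
Fix $r,s,c_1,c_2>0$. Let $(X,Y)$ have nonnegative integer components and
generating function
\begin{equation}\label{eq:gf}
\Phi_{r,s}(x,y)=\int_0^1\bigl(x+(1-x)u^{-c_1}\bigr)^{-r}
\bigl(y+(1-y)u^{-c_2}\bigr)^{-s}\,du,\qquad 0\le x,y\le1.
\end{equation}
Let $S_0,T_0$ be independent gamma variables of shapes $r,s$, and define
a measure concentrated on $(0,\infty)^2$ by
\begin{equation}\label{eq:V}
V(\cdot)=\int_0^\infty
P\bigl[(S_0u^{-c_1},\,T_0u^{-c_2})\in\cdot\,\bigr]\,du.
\end{equation}

\subsection{Properties of $V$.}
The point $(S_0u^{-c_1},T_0u^{-c_2})$ lies in $Q(x,y)$ exactly when
$u\le(S_0/x)^{1/c_1}\wedge(T_0/y)^{1/c_2}$. Integrating over $u$ gives
\begin{equation}\label{eq:VQ}
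V\bigl(Q(x,y)\bigr)
=E\bigl[(S_0/x)^{1/c_1}\wedge(T_0/y)^{1/c_2}\bigr]\in(0,\infty).
\end{equation}
In particular, $V\in M_+(\EE)$ and
\begin{equation}\label{eq:scale}
hV\bigl(Q(h^{c_1}x,h^{c_2}y)\bigr)=V\bigl(Q(x,y)\bigr),\qquad h>0.
\end{equation}
Put $a=c_2/c_1$ and substitute $z=u^{-c_1}$ in \eqref{eq:V}. This shows
that $V$ is the law of $(zS_0,z^aT_0)$ integrated against
$c_1^{-1}z^{-1-1/c_1}\,dz$, so $V$ has density
\begin{equation}\label{eq:density}
\frac{x^{r-1}y^{s-1}}{c_1\Gamma(r)\Gamma(s)}
\int_0^\infty z^{-(1+1/c_1+r+as)}e^{-(x/z+y/z^a)}\,dz,\qquad x,y>0.
\end{equation}

\subsection{The result.}
We allow a shift $(k,l)$, which in the application accounts for the edge
that a node has at birth.

\begin{prop}\label{prop:main}
Let $k,l\in\{0,1\}$. As $x\wedge y\to\infty$,
\begin{equation}\label{eq:ratio}
\frac{V\bigl(Q(x,y)\bigr)}{P[X+k\ge x,\,Y+l\ge y]}
=1+O\bigl(x^{-1/2}+y^{-1/2}\bigr),
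\end{equation}
and as $h\to\infty$,
\begin{equation}\label{eq:vague}
hP\bigl[\bigl(h^{-c_1}(X+k),\,h^{-c_2}(Y+l)\bigr)\in\cdot\,\bigr]\vto V
\qquad\text{in }M_+(\EE).
\end{equation}
\end{prop}

\begin{proof}
Take a uniform variable $U$ on $(0,1)$ and two unit rate Poisson
processes, independent of each other and of $(S_0,T_0)$. Denote the
arrival times of the two processes by $(S_m-S_0)_{m\ge1}$ and
$(T_n-T_0)_{n\ge1}$. We may assume that
$$
X=\#\{m\ge1:S_m\le S_0U^{-c_1}\},\qquad
Y=\#\{n\ge1:T_n\le T_0U^{-c_2}\}.
$$
Indeed, given $(U,S_0,T_0)$, these counts are independent Poisson
variables, with joint generating function
$$
\exp\bigl\{-(1-x)(U^{-c_1}-1)S_0-(1-y)(U^{-c_2}-1)T_0\bigr\}.
$$
Since $1+(1-x)(z-1)=x+(1-x)z$, averaging over $S_0,T_0$ and then $U$
gives \eqref{eq:gf}.

Now $X\ge m$ exactly when $U\le(S_0/S_m)^{1/c_1}$, and similarly for $Y$.
Integrating out $U$, we get for integers $m,n\ge0$
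\begin{equation}\label{eq:tail}
P[X\ge m,\,Y\ge n]=E[A\wedge B],\qquad
A=(S_0/S_m)^{1/c_1},\quad B=(T_0/T_n)^{1/c_2}.
\end{equation}
Given $x,y\ge2$, take $m=\lceil x\rceil-k$ and $n=\lceil y\rceil-l$. Then
\eqref{eq:tail} is the denominator in \eqref{eq:ratio}, and by
\eqref{eq:VQ} the numerator is
$$
V\bigl(Q(x,y)\bigr)=E[A\xi\wedge B\eta],\qquad
\xi=(S_m/x)^{1/c_1},\quad\eta=(T_n/y)^{1/c_2}.
$$
By beta-gamma independence, $A,B,\xi,\eta$ are independent. Since
$A\xi\wedge B\eta$ lies between $(A\wedge B)(\xi\wedge\eta)$ and
$(A\wedge B)(\xi\vee\eta)$, it follows that
\begin{equation}\label{eq:sandwich}
E[\xi\wedge\eta]\le
\frac{V\bigl(Q(x,y)\bigr)}{P[X+k\ge x,\,Y+l\ge y]}
\le E[\xi\vee\eta].
\end{equation}
Both bounds are within $E|\xi-1|+E|\eta-1|$ of $1$. The shape of $S_m$ is
$r+m=x+O(1)$, so $E\xi$ and $E\xi^2$ are both $1+O(1/x)$ by
\eqref{eq:moment}. Hence $(E|\xi-1|)^2\le E(\xi-1)^2=O(1/x)$. Likewise
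$(E|\eta-1|)^2=O(1/y)$, and \eqref{eq:ratio} follows.

When $y=0$, the ratio in \eqref{eq:ratio} equals $E[A\xi]/EA=E\xi$, which
tends to $1$ as $x\to\infty$. The case $x=0$ is symmetric. Therefore, for
every quadrant $Q(x,y)$, as $h\to\infty$,
$$
hP[X+k\ge h^{c_1}x,\,Y+l\ge h^{c_2}y]
\sim hV\bigl(Q(h^{c_1}x,h^{c_2}y)\bigr)=V\bigl(Q(x,y)\bigr)
$$
by \eqref{eq:scale}. This proves \eqref{eq:vague}.
\end{proof}

\section{Application to preferential attachment networks}\label{sec:PA}

\subsection{The model.}
The parameters are $\alpha,\beta,\gamma\in[0,1)$, with sum $1$, and
$\din,\dout>0$. Starting from a finite directed graph with at least one
node, each step adds one edge $v\mapsto w$.
\begin{itemize}
\item With probability $\alpha$, the source $v$ is a new node and the
target $w$ is old.
\item With probability $\beta$, both are old and are selected
independently.
\item With probability $\gamma$, the source is old and the target is new.
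\end{itemize}
An old source is selected with probability proportional to its out-degree
plus $\dout$, and an old target with probability proportional to its
in-degree plus $\din$. By \citet[Theorem 3.2]{BBCR}, the proportion of
nodes with in-degree $i$ and out-degree $j$ tends almost surely to a
constant $p_{ij}$. Let $(I,O)$ have mass function $(p_{ij})$.

\subsection{Notation and the generating function.}
Set
$$
c_1=\frac1{\ain-1}=\frac{\alpha+\beta}{1+\din(\alpha+\gamma)},\qquad
c_2=\frac1{\aout-1}=\frac{\beta+\gamma}{1+\dout(\alpha+\gamma)},
$$
which defines $\ain$ and $\aout$, and again let $a=c_2/c_1$. In the
notation of \eqref{eq:gf}, let $(X_j,Y_j)$, $j=1,2$, have generating
functions
$$
\varphi_1=\Phi_{\din+1,\,\dout},\qquad\varphi_2=\Phi_{\din,\,\dout+1}.
$$
These are the functions $\varphi_1,\varphi_2$ of \citet{RS}, who write the
integrals in the variable $z=u^{-c_1}$. Their starting point, and ours,
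is the formula
\begin{equation}\label{eq:split}
E\bigl(x^Iy^O\bigr)=\frac{\gamma}{\alpha+\gamma}\,x\varphi_1(x,y)
+\frac{\alpha}{\alpha+\gamma}\,y\varphi_2(x,y)
\end{equation}
of \citet[Section 3]{SRTDWW}. For completeness we check it in Section
\ref{subsec:remarks}.

\subsection{Joint regular variation of in-degree and out-degree.}

\begin{theorem}[\citealp{RS,SRTDWW}]\label{thm:main}
Let $\din,\dout>0$. There are measures $V_1,V_2\in M_+(\EE)$ such that,
for $j=1,2$, as $h\to\infty$,
\begin{equation}\label{eq:XY}
hP\bigl[\bigl(h^{-1/(\ain-1)}X_j,\,h^{-1/(\aout-1)}Y_j\bigr)
\in\cdot\,\bigr]\vto V_j .
\end{equation}
They are concentrated on $(0,\infty)^2$, with respective Lebesgue
densities
\begin{align*}
f_1(x,y)&=\frac{x^{\din}y^{\dout-1}}{c_1\Gamma(\din+1)\Gamma(\dout)}
\int_0^\infty z^{-(2+1/c_1+\din+a\dout)}e^{-(x/z+y/z^a)}\,dz,\\
f_2(x,y)&=\frac{x^{\din-1}y^{\dout}}{c_1\Gamma(\din)\Gamma(\dout+1)}
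\int_0^\infty z^{-(1+a+1/c_1+\din+a\dout)}e^{-(x/z+y/z^a)}\,dz.
\end{align*}
Moreover, in $M_+(\EE)$, as $h\to\infty$,
\begin{equation}\label{eq:IO}
hP\bigl[\bigl(h^{-1/(\ain-1)}I,\,h^{-1/(\aout-1)}O\bigr)\in\cdot\,\bigr]
\vto\frac{\gamma}{\alpha+\gamma}V_1+\frac{\alpha}{\alpha+\gamma}V_2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $V_1$ and $V_2$ be the measure \eqref{eq:V} with
$(r,s)=(\din+1,\dout)$ and $(r,s)=(\din,\dout+1)$, respectively. Their
densities \eqref{eq:density} are $f_1$ and $f_2$, and Proposition
\ref{prop:main} with $k=l=0$ gives \eqref{eq:XY}. By \eqref{eq:split},
the law of $(I,O)$ is the mixture of the laws of $(X_1+1,Y_1)$ and
$(X_2,Y_2+1)$ with weights $\gamma/(\alpha+\gamma)$ and
$\alpha/(\alpha+\gamma)$. So Proposition \ref{prop:main} with
$(k,l)=(1,0)$ and $(k,l)=(0,1)$ gives \eqref{eq:IO}.
\end{proof}

\subsection{Remarks.}\label{subsec:remarks}

\subsubsection*{1. A uniform estimate}
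Let $\nu$ be the limit in \eqref{eq:IO}. Applying \eqref{eq:ratio} to the
two components of the mixture shows that there is a constant $C$ such
that, whenever $x\wedge y$ is large enough,
$$
\left|\frac{P[I\ge x,\,O\ge y]}{\nu\bigl(Q(x,y)\bigr)}-1\right|
\le C\bigl(x^{-1/2}+y^{-1/2}\bigr).
$$
Vague convergence alone gives no rate, and controls this ratio only when
$y$ is comparable to $x^a$.

\subsubsection*{2. Checking the generating function}
The constants $p_{ij}$ are determined, by induction on $i+j$, by the
recursion of \citet{BBCR}:
\begin{multline*}
\bigl(1+c_1(i+\din)+c_2(j+\dout)\bigr)p_{ij}\\
=c_1(i-1+\din)p_{i-1,j}+c_2(j-1+\dout)p_{i,j-1}+q_{ij}.
\end{multline*}
Here $q_{10}=\gamma/(\alpha+\gamma)$ and $q_{01}=\alpha/(\alpha+\gamma)$,
while the other $q_{ij}$ and all terms with a negative index vanish. For
the generating function $\varphi$ on $(0,1)^2$, the recursion is
equivalent to $(1+D)\varphi=(\gamma x+\alpha y)/(\alpha+\gamma)$, where
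$$
D=c_1(1-x)(\din+x\partial_x)+c_2(1-y)(\dout+y\partial_y).
$$
Let $g_u$ be $x$ times the integrand in \eqref{eq:gf} for $\varphi_1$.
Its derivatives in $x$ and $y$ are bounded on compact subsets of
$(0,1)^2$, uniformly in $u$, and direct differentiation gives
$Dg_u=u\,\partial_ug_u$. Hence
$$
(1+D)(x\varphi_1)=\int_0^1\partial_u(ug_u)\,du=g_1=x.
$$
By symmetry $(1+D)(y\varphi_2)=y$, and \eqref{eq:split} follows.

\end{document}
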